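\documentclass{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Lip}{\mathrm{Lip}_c}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Rough Fedii and Kusuoka--Stroock theorems]{Local boundedness and
continuity in the infinitely degenerate regime: rough versions of the theorems
of Fedii and Kusuoka--Stroock}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
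We study the equation $\dv\cA(x,u)\nabla u=\phi$, where $\cA$ is measurable and
comparable to $\operatorname{diag}(1,\dots,1,f(x_1)^2)$, $\phi$ is admissible,
and $f(x_1)$ is a nondecreasing function of $|x_1|$. Korobenko, Rios, Sawyer and
Shen proved local boundedness of weak solutions when $f(r)\ge e^{-r^{-\sigma}}$
for some $\sigma<1$, under further structure conditions. We find the exact
condition in dimensions two and three. For $n=3$, local boundedness holds if and
only if $r\ln f(r)\to0$. For $n=2$ it holds for every $f$; moreover solutions
are continuous, with a H\"older estimate on the degenerate line, in the control
metric, whose constants do not depend on $f$. In every dimension, integrability
of $\ln f$ is sufficient. Finally, for $n\ge3$ and every $\sigma>0$ we construct
a bounded discontinuous solution with $f(r)=e^{-r^{-\sigma}}$.
\end{abstract}

\maketitle
\tableofcontents

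\part{Overview}

\section{Introduction}

Two classical theorems describe how much degeneracy a smooth operator can
tolerate. Fedii \cite{Fe} showed that $\partial_x^2+f(x)^2\partial_y^2$ is
hypoelliptic however fast $f$ vanishes at its single zero $x=0$. Kusuoka and
Stroock \cite{KuSt} showed that one more variable changes the answer: for even
$f$ increasing on $(0,\infty)$, hypoellipticity of
$\partial_x^2+\partial_t^2+f(x)^2\partial_y^2$ is equivalent to
\begin{equation}\label{KS}
\lim_{r\to0^+}rF(r)=0,\qquad F\equiv-\ln f .
\end{equation}
This paper proves counterparts of both theorems for the rough equation
\begin{equation}\label{eq}
\cL u\equiv\dv\cA(x,u)\nabla u=\phi\quad\text{in a bounded domain }
\Omega\subset\R^n .
\end{equation}
Here $\cA(x,u(x))$ is measurable and symmetric, and for some $\Lambda\ge1$,
\begin{equation}\label{struc}
\Lambda^{-1}A(x)\le\cA(x,u)\le\Lambda A(x),\qquad
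A(x)=\begin{bmatrix}I_{n-1}&0\\0&f(x_1)^2\end{bmatrix}.
\end{equation}

The study of \eqref{eq} for flat $f$ is due to Korobenko, Rios, Sawyer and Shen.
Put
\[
F_\sigma(r)=r^{-\sigma},\qquad
F_{k,\sigma}(r)=\Big(\ln\frac1r\Big)\Big(\ln^{(k)}\frac1r\Big)^\sigma ,
\]
where $\ln^{(k)}$ is the iterated logarithm. The main theorem of \cite{KRSS1}
gives local boundedness and a maximum principle when $F\le F_\sigma$ for some
$\sigma<1$ and $F$ obeys five structure conditions involving $F'$ and $F''$. It
also gives an unbounded solution when $n\ge3$ and $F=F_\sigma$ with
$\sigma\ge1$. The same authors proved continuity for $\phi=0$ when
$F\le F_{3,\sigma}$, $\sigma<1$ \cite{KRSS2,KRSS3}. By Moser iteration they
treated right hand sides containing a divergence term \cite{KRSS4}, and obtained
continuity for inhomogeneous planar equations with $F=F_{3,\sigma}$,
$\sigma<\frac12$ \cite{KRSS5}. In the plane, Korobenko and Sawyer \cite{KoSa}
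removed the condition $F\le F_\sigma$ for \emph{homogeneous} equations: under the
structure conditions solutions are locally bounded, and they are continuous if
$\cA$ depends on $x_1$ alone.

There are also general theories. That of nonuniformly elliptic equations, as in
\cite{BeSc}, asks for a negative power of $f$ to be integrable, which excludes
flat $f$. Hou and Saloff-Coste \cite{HoSa} obtain local boundedness in Dirichlet
spaces, for bounded data, from ultracontractive and off-diagonal bounds on the
heat semigroup.

We work with the following class, which contains every geometry of \cite{KRSS1}
after a harmless change of $f$ away from the origin.

\begin{definition}
A \emph{monotone geometry} is a continuous even function $f:\R\to[0,1]$ that is
positive and nondecreasing on $(0,\infty)$.
\end{definition}

Let $\nabla_A=(\partial_1,\dots,\partial_{n-1},f\partial_n)$. The space
$W_A^{1,2}(\Omega)$ consists of the $u\in L^2$ with $\nabla_Au\in L^2$ in the
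sense of distributions, and $W_0(\Omega)$ is the closure in it of the compactly
supported Lipschitz functions $\Lip(\Omega)$. Mollification in $x_n$ commutes
with $\nabla_A$ and produces functions in $H^1_{\mathrm{loc}}$. Hence compactly
supported elements of $W_A^{1,2}(\Omega)$ lie in $W_0(\Omega)$, and the usual
product, chain and truncation rules hold. The next definition is taken from
\cite{KRSS1}.

\begin{definition}
A function $\phi$ is \emph{admissible} in $\Omega$ if
\[
\|\phi\|_{X(\Omega)}\equiv\sup_{0\ne v\in\Lip(\Omega)}
\frac{\int|\phi v|}{\int|\nabla_Av|}<\infty .
\]
Write $\cE(u,v)=\int\cA\nabla u\cdot\nabla v$. A function
$u\in W_A^{1,2}(\Omega)$ is a \emph{weak subsolution} of \eqref{eq} if
$\cE(u,v)\le-\int\phi v$ for all $0\le v\in W_0(\Omega)$, and a \emph{weak
solution} if equality holds. We set
$\sup_{\partial\Omega}u=\inf\{\ell:(u-\ell)_+\in W_0(\Omega)\}$.
\end{definition}

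We always freeze $u$ in $\cA$ and put $\cA=A$ outside $\Omega$, so that $\cL$ is
a linear operator on $\R^n$. Suprema, infima and oscillations are essential ones.

\section{Local boundedness, maximum principle, and continuity}

We say that \emph{local boundedness holds} for $(n,f)$ if every weak subsolution
of every equation \eqref{eq}, \eqref{struc} with admissible $\phi$ satisfies
\begin{equation}\label{LB}
\sup_Ku\le C\big(\|u_+\|_{L^2(\Omega)}+\|\phi\|_{X(\Omega)}\big)
\quad\text{for compact }K\subset\Omega .
\end{equation}
We say that \emph{the maximum principle holds} if every such subsolution satisfies
\begin{equation}\label{MP}
\sup_\Omega u\le\sup_{\partial\Omega}u+C\|\phi\|_{X(\Omega)} .
\end{equation}
The constants may depend on $n,f,\Lambda,\Omega$ and $K$. In the four theorems
below $f$ is a monotone geometry.

\begin{theorem}[rough Kusuoka--Stroock theorem]\label{three}
For $n=3$, local boundedness holds if and only if \eqref{KS} holds. In that case
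the maximum principle holds too.
\end{theorem}

\begin{theorem}[rough Fedii theorem]\label{two}
Let $n=2$, with no further condition on $f$.
\begin{enumerate}
\item Local boundedness holds, and \eqref{MP} holds with
$\|\phi\one_\Omega\|_{X(\R^2)}$ in place of $\|\phi\|_{X(\Omega)}$.
\item Every weak solution with admissible $\phi$ has a continuous representative.
\item Let $s(r)=\int_0^rf$ and $\cR_r=(-r,r)\times(y_0-s(r),y_0+s(r))$. There are
$C,\alpha>0$ depending only on $\Lambda$ such that, for every such solution,
\begin{equation}\label{holder}
\osc_{\cR_r}u\le C\Big(\frac r{r_0}\Big)^\alpha
\Big(\osc_{\cR_{r_0}}u+r_0\|\phi\one_{\cR_{r_0}}\|_{X(\R^2)}\Big)
\quad\text{if }0<r\le r_0,\ \cR_{r_0}\Subset\Omega .
\end{equation}
\end{enumerate}
\end{theorem}

The rectangle $\cR_r$ lies between the control balls of radii $r$ and $3r$ about
$(0,y_0)$, so \eqref{holder} is a H\"older estimate in the control metric.

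\begin{theorem}[all dimensions]\label{all}\leavevmode
\begin{enumerate}
\item If $n\ge2$ and $\int_0^1F<\infty$, then local boundedness and the maximum
principle hold.
\item If $n\ge3$ and \eqref{KS} fails, then $\dv A\nabla u=0$ has a weak solution
near the origin that is unbounded in every neighbourhood of the origin.
\end{enumerate}
\end{theorem}

For example, $F(r)=r^{-1}(\ln\frac1r)^{-\gamma}$ is not dominated by any
$F_\sigma$ with $\sigma<1$. It is allowed for all $\gamma>0$ when $n=3$, and for
$\gamma>1$ in all dimensions. The last theorem shows that continuity in Theorem
\ref{two} is special to the plane. In particular, for $n\ge3$ the conclusion of
the main theorem of \cite{KRSS1} cannot be raised to continuity for any
$\sigma>0$.

\begin{theorem}[failure of continuity]\label{disc}
Let $n\ge3$ and $\gamma>0$. Suppose that for small $r>0$ the function $F$ is
$C^1$ and $r|F'(r)|\ge(\ln\frac1r)^\gamma$. Then there is a matrix $\cA(x)$
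satisfying \eqref{struc} such that $\dv\cA\nabla u=0$ has a bounded weak solution
near the origin with no representative continuous at the origin. This applies to
$F_\sigma$ and to $F_{1,\sigma}$ for every $\sigma>0$.
\end{theorem}

Two gaps remain. For $n\ge4$ we do not know whether \eqref{KS} implies local
boundedness when $\int_0^1F=\infty$. For $n\ge3$ we do not locate the threshold
for continuity between the families $F_{3,\sigma}$ and $F_{1,\sigma}$.

\section{Organization of the proofs}

Part 2 contains a Caccioppoli inequality and a version of DeGiorgi's iteration
\cite{DeG}. As in Grigor'yan's work \cite{Gr}, the iteration is driven by a
Faber--Krahn inequality. This takes the place of the Orlicz Sobolev inequalities
of \cite{KRSS1}.

Part 3 supplies the geometry. Theorem \ref{all}(1) is a direct application of the
iteration. When $\int_0^1F=\infty$ the widths of the cutoffs are no longer
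summable, and a different argument is needed. For $n=3$ we carry a barrier
through a sequence of walls $|x_1|=r_j$, using Hardy's inequality and weights in
the manner of Agmon \cite{Ag}. A gain of a small power near each wall makes the
errors summable. For $n=2$ we use the variable $s=\int_0^xf$. The forcing term is
handled by a dyadic potential estimate in the spirit of \cite{KiMa}. We then show
that at suitably chosen scales the oscillation drops in proportion to the relative
loss of width of $\cR_r$. The counterexamples come last.

\part{Abstract theory}

\section{Caccioppoli inequality and DeGiorgi iteration}

On a bounded open set $U$ we have $\|v\|_2\le C\|\partial_1v\|_2$ for
$v\in W_0(U)$. So Dirichlet problems are uniquely solvable by the Lax--Milgram
theorem. Testing with $g_+$ also gives the \emph{comparison principle}: a
subsolution of $\cL g=0$ in $U$ with $g_+\in W_0(U)$ is nonpositive.

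\begin{proposition}\label{cacc}
Let $u$ be a weak subsolution of \eqref{eq} and $P=\|\phi\|_{X(\Omega)}$. There is
$C_0=C_0(\Lambda)\ge1$ such that for all $\eta\in\Lip(\Omega)$ and all locally
Lipschitz $B\ge0$ on $\R^n$, the function $v=(u-B)_+$ satisfies
\begin{equation}\label{C}
\|\nabla_A(\eta v)\|_2\le C_0\Big(\|v\nabla_A\eta\|_2
+\|\eta(P+|\nabla_AB|)\one_{\{v>0\}}\|_2\Big).
\end{equation}
If $u_+\in W_0(\Omega)$, then the extension of $u_+$ by zero satisfies \eqref{C}
for all $\eta\in\Lip(\R^n)$.
\end{proposition}

\begin{proof}
In both cases $\eta^2v\in W_0(\Omega)$, and
\[
\cE(\eta v,\eta v)=\cE(u-B,\eta^2v)+\int v^2\cA\nabla\eta\cdot\nabla\eta
\le\int(P+\Lambda|\nabla_AB|)|\nabla_A(\eta^2v)|+\Lambda\|v\nabla_A\eta\|_2^2 .
\]
Also $|\nabla_A(\eta^2v)|\le|\eta|\one_{\{v>0\}}(|\nabla_A(\eta v)|+v|\nabla_A\eta|)$.
If $N_1,N_2,N_3$ are the three norms in \eqref{C}, in order, we get
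$N_1^2\le\Lambda^2(N_3(N_1+N_2)+N_2^2)$, and \eqref{C} follows.
\end{proof}

\begin{remark}\label{LBMP}
In Theorems \ref{three} and \ref{all}(1) we deduce \eqref{LB} from \eqref{C}
alone, and this yields \eqref{MP}. Indeed, let $v=(u-\ell)_+\in W_0(\Omega)$,
extended by zero. Taking $B=0$ and $\eta=1$ on $\Omega$ gives
$\|v\|_2\le C\|\nabla_Av\|_2\le CP$. Now apply \eqref{LB} to $v$ in a large ball,
with $K=\overline\Omega$.
\end{remark}

\begin{lemma}[DeGiorgi iteration]\label{iter}
Let $(D_\tau)_{0\le\tau\le T}$ be a decreasing family of sets in a space with
measure $\mu$. Let $u_+\in L^2(D_0)$ and $P\ge0$, and let $\rho\ge0$ be
nondecreasing on $[0,\infty)$ and positive on $(0,\infty)$. Suppose that for all
$\ell>0$ and $0\le\tau<\tau+\delta\le T$,
\begin{equation}\label{hyp}
\|(u-\ell)_+\|_{L^2(D_{\tau+\delta})}\le\rho(m)
\Big(\delta^{-1}\|(u-\ell)_+\|_{L^2(D_\tau)}+P\sqrt m\Big),
\quad m=\mu(D_\tau\cap\{u>\ell\}).
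\end{equation}
If $m_0>0$ and $8\sum_{k\ge0}\rho(4^{-k}m_0)\le T$, then
\[
\sup_{D_T}u\le2m_0^{-1/2}\|u_+\|_{L^2(D_0)}+PT .
\]
\end{lemma}

\begin{proof}
We may assume $L\equiv m_0^{-1/2}\|u_+\|_{L^2(D_0)}>0$. Put
$\rho_k=\rho(4^{-k}m_0)$, $\tau_0=\ell_0=0$, and
\[
\tau_{k+1}=\tau_k+8\rho_k,\qquad \ell_{k+1}=\ell_k+2^{-k}L+8P\rho_k,\qquad
U_k=\|(u-\ell_k)_+\|_{L^2(D_{\tau_k})}.
\]
Assume $U_k\le4^{-k}U_0$. By Chebyshev's inequality
$m=\mu(D_{\tau_k}\cap\{u>\ell_{k+1}\})$ satisfies
$\sqrt m\le U_k/(\ell_{k+1}-\ell_k)$. Hence $m\le4^{-k}m_0$ and
$P\sqrt m\le U_k/(8\rho_k)$, and \eqref{hyp} gives $U_{k+1}\le U_k/4$. Thus
$U_k\to0$, while $\tau_k\le T$ and $\ell_k\le2L+PT$.
\end{proof}

Hypothesis \eqref{hyp} will always arise as follows. Take a cutoff
$0\le\eta\le1$ that equals $1$ on $D_{\tau+\delta}$, vanishes off $D_\tau$, and
satisfies $|\nabla_A\eta|^2dx\le C\delta^{-2}d\mu$. If $g=\eta(u-\ell)_+$ obeys the
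\emph{Faber--Krahn inequality}
\begin{equation}\label{FK}
\|g\|_{L^2(\mu)}\le\rho(\mu\{g\ne0\})\,\|\nabla_Ag\|_{L^2(dx)},
\end{equation}
then \eqref{C} gives \eqref{hyp} with a constant multiple of $\rho$.

\part{Geometric theory}

\section{Faber--Krahn inequalities in all dimensions}

\begin{lemma}\label{FKn}
Let $g\in W_A^{1,2}(\R^n)$ have compact support, and let $m=|\{g\ne0\}|$. For $r>0$,
\[
\int_{|x_1|<r}g^2\le2r\|g\|_2\|\nabla_Ag\|_2,\qquad
\int_{|x_1|>r}g^2\le2\Big(\frac m{f(r)}\Big)^{1/n}\|g\|_2\|\nabla_Ag\|_2 .
\]
\end{lemma}

\begin{proof}
Put $G=g^2$, so that $\|\nabla_AG\|_1\le2\|g\|_2\|\nabla_Ag\|_2$. We have
$G\le\frac12\int|\partial_iG|\,dx_i$ for $i<n$, and
$fG\le\frac12\int|f\partial_nG|\,dx_n$. The case $i=1$ gives the first claim.
Multiplying the $n$ inequalities and applying Gagliardo's lemma, as in the usual
proof of the Sobolev inequality, gives
$\|f^{1/n}G\|_{n/(n-1)}\le\|\nabla_AG\|_1$. H\"older's inequality gives the second
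claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}(1)]
By Lemma \ref{FKn}, \eqref{FK} holds for Lebesgue measure with
$\rho(m)=2\inf_{r>0}\{r+(m/f(r))^{1/n}\}$. If $2^{-k}\le f(1)$, then
\[
\tfrac12\rho(4^{-k})\le|\{r\in(0,1):F(r)>k\ln2\}|+2^{-k/n}.
\]
So $\int_0^1F<\infty$ implies $\sum_k\rho(4^{-k})<\infty$. Apply Lemma \ref{iter}
to concentric Euclidean balls $D_\tau\Subset\Omega$ of radius $2T-\tau$, with
$m_0=4^{-k_0}$ and $k_0$ large. A covering of $K$ gives \eqref{LB}, and Remark
\ref{LBMP} gives \eqref{MP}.
\end{proof}

On balls at positive distance from $\{x_1=0\}$ we may take $\rho(m)=Cm^{1/n}$, so
there the argument works for every $f$.

\section{The three dimensional case}\label{sec3}

Write points as $(x,z)$ with $z=(t,y)$, so that
$\nabla_A=(\partial_x,\partial_t,f(x)\partial_y)$, and assume \eqref{KS}. By the
last remark, translation in $z$, homogeneity and Remark \ref{LBMP}, the positive
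part of Theorem \ref{three} reduces to the next statement. Necessity is Theorem
\ref{all}(2).

\begin{proposition}\label{main3}
Let $0<R\le1$ and $U=\{|x|<R,\ |z|<3R\}$. Suppose that $u$ satisfies \eqref{C} with
$P=1$ in a neighbourhood of $\overline U$, and that $\|u_+\|_{L^2(U)}\le1$. Then
$u\le C$ on $\{|x|<c,\ |z|<R/4\}$.
\end{proposition}

Throughout this section $c,C>0$ depend only on $f$, $\Lambda$ and $R$.

\subsection{A sequence of walls}

Let $r_0=R$. Given $r_j$, choose $w_j\in(0,r_j]$ to maximize $wf(r_j-w)$ over
$0\le w\le r_j$, and set
\[
h_j=w_jf(r_j-w_j),\qquad r_{j+1}=r_j-\tfrac12w_j .
\]
Maximality and the monotonicity of $f$ give
\begin{gather}
\tfrac12r_jf(r_j/2)\le h_j\le w_j,\qquad
f(x)\le\frac{h_j}{r_j-|x|}\quad\text{for }|x|<r_j,\label{w1}\\
\frac{h_j}{w_j}\le f(x)\le\frac{4h_j}{w_j}
\quad\text{for }\big||x|-r_{j+1}\big|\le\frac{w_j}4 .\label{w2}
\end{gather}
Fix $\beta=1/(12C_0)$ and define
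\[
\lambda_j=\frac\beta{2r_j},\qquad\delta_j=r_j^{1-\beta}w_j^\beta,\qquad
\Gamma_{j+1}=\Big\{\big||x|-r_{j+1}\big|<\frac{w_j}8,\ |z|<2R\Big\}.
\]

\begin{lemma}\label{walls}
We have $r_j\le C/j$, $\ \sum_j\delta_j<\infty$, and $\ln(1/h_j)=o(\lambda_j)$.
\end{lemma}

\begin{proof}
By \eqref{w1}, $h_{j+1}\le h_jw_{j+1}/(w_{j+1}+w_j/2)$. Since
$(w_{j+1}+w_j/2)^2\ge2w_jw_{j+1}$, it follows that
$h_{j+1}^2/w_{j+1}\le\frac12h_j^2/w_j$. Therefore
\[
\tfrac14r_jf(r_j/2)^2\le h_j^2/w_j\le2^{-j},
\]
so $j\ln2\le2F(r_j/2)+\ln(4/r_j)\le C/r_j$. Next, $\sum_{j\ge J}w_j=2r_J$, and
H\"older's inequality gives
\[
\sum_{J\le j<2J}\delta_j\le r_J^{1-\beta}J^{1-\beta}(2r_J)^\beta\le CJ^{-\beta}.
\]
Sum this over $J=1,2,4,\dots$. The last claim follows from \eqref{w1} and
\eqref{KS}.
\end{proof}

For $z_0=(t_0,y_0)$ with $|z_0|\le2R$, and either sign, consider the box
\[
\Pi=\Pi_j(z_0)=\{|x\mp r_{j+1}|<w_j/4,\ |t-t_0|<w_j/4,\ |y-y_0|<h_j/4\}\subset U.
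\]
For every locally Lipschitz $B\ge0$ we have
\begin{equation}\label{box}
\sup_{\frac12\Pi}(u-B)\le\frac C{w_j\sqrt{h_j}}\|(u-B)_+\|_{L^2(\Pi)}
+Cw_j\sup_\Pi(1+|\nabla_AB|).
\end{equation}
This is Lemma \ref{iter} for $u-B$, with the concentric boxes
$D_\tau=(1-4\tau/w_j)\Pi$ and $T=w_j/8$. Indeed, \eqref{w2} provides the cutoffs,
Lemma \ref{FKn} gives $\rho(m)=C(mw_j/h_j)^{1/3}$, and we take $m_0=cw_j^2h_j$.
The case $B=0$ gives the crude bound
\begin{equation}\label{crude}
u\le Ch_j^{-3/2}\quad\text{on }\Gamma_{j+1}.
\end{equation}

\subsection{From one wall to the next}

\begin{lemma}\label{step}
Let $j\ge1$, $|z_0|\le R$ and $b>0$. Let $B=B(z)\ge0$ be locally Lipschitz, with
$u\le B$ on $\Gamma_j$ and $1+|\nabla B(z)|\le be^{\lambda_j|z-z_0|}$ on $\R^2$. Then
\[
u\le B+C\delta_jb+Ch_j^{-1/2}e^{-\lambda_jR}\quad\text{on }\tfrac12\Pi_j(z_0).
\]
\end{lemma}

\begin{proof}
We drop the index $j$, and take norms over the slab $|x|<r$. Put $v=(u-B)_+$,
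$d=(r-|x|)_+$ and
\[
W=\Big(\frac w{w+d}\Big)^\beta
\exp\Big(-\frac{\beta|y-y_0|}h-\frac{\beta|z-z_0|}r\Big).
\]
By \eqref{w1}, $|\nabla_AW|\le3\beta W/d$ in the slab. Let $\chi(z)$ be a cutoff
equal to $1$ for $|z|\le3R/2$ and to $0$ for $|z|\ge7R/4$. We apply \eqref{C} with
$\eta=\chi W$, cut off in $x$ just outside the slab and within $\Gamma_j$, where
$v=0$. Hardy's inequality $\int_{-r}^rg^2d^{-2}\le4\int_{-r}^r|g'|^2$, valid when
$g(\pm r)=0$, then gives
\[
\Big\|\frac{\chi Wv}d\Big\|_2\le2\|\nabla_A(\chi Wv)\|_2
\le2C_0\Big(3\beta\Big\|\frac{\chi Wv}d\Big\|_2+\|Wv\nabla_A\chi\|_2
+\|W(1+|\nabla B|)\|_2\Big).
\]
Since $6\beta C_0=\frac12$, the first term on the right can be absorbed. The second
is at most $Ce^{-\lambda R}$, because $|z-z_0|\ge R/2$ where $\nabla\chi\ne0$. For
the third,
\begin{equation}\label{gain}
\|W(1+|\nabla B|)\|_2^2\le b^2\int_{-r}^r\Big(\frac wd\Big)^{2\beta}dx
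\int_\R e^{-\beta|t-t_0|/r}dt\int_\R e^{-2\beta|y-y_0|/h}dy\le Cb^2\delta^2h .
\end{equation}
On $\Pi$ we have $\chi=1$, $W\ge c$ and $d\le w$. Hence
$\|v\|_{L^2(\Pi)}\le Cw(e^{-\lambda R}+b\delta\sqrt h)$. Insert this in
\eqref{box}, and use $w\le\delta$ and $\sup_\Pi(1+|\nabla B|)\le Cb$.
\end{proof}

This is the step that needs $n=3$. Each further nondegenerate variable would
contribute a factor $r$ to \eqref{gain} but only a factor $w$ to the volume of
$\Pi$.

\begin{proof}[Proof of Proposition \ref{main3}]
For a large constant $C_1$ put $\varepsilon_k=C_1h_k^{-3/2}e^{-\lambda_kR}$, and for
$j\ge1$ define
\[
B_j(z)=C_1h_0^{-3/2}+C_1\sum_{1\le i<j}\delta_i
+\sum_{1\le k<j}b_{j,k}e^{\lambda_k|z|},\qquad
b_{j,k}=\varepsilon_k\prod_{k<i<j}(1+C_1\lambda_k\delta_i).
\]
Then
\begin{equation}\label{incr}
B_{j+1}-B_j=C_1\delta_j\Big(1+\sum_{k<j}\lambda_kb_{j,k}e^{\lambda_k|z|}\Big)
+\varepsilon_je^{\lambda_j|z|}.
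\end{equation}
We claim that $u\le B_j$ on $\Gamma_j$ for all $j\ge1$. For $j=1$ this is
\eqref{crude}. Assume it for $j$. On the part of $\Gamma_{j+1}$ where $|z|\ge R$,
\eqref{crude} gives $u\le\varepsilon_je^{\lambda_j|z|}\le B_{j+1}$. The rest of
$\Gamma_{j+1}$ is covered by finitely many boxes $\frac12\Pi_j(z_0)$ with
$|z_0|\le R$. As $\lambda_k\le\lambda_j$ for $k<j$, Lemma \ref{step} applies to $B_j$
with
\[
b=1+\sum_{k<j}\lambda_kb_{j,k}e^{\lambda_k|z_0|}.
\]
On the box $\lambda_k|z-z_0|\le1$, so the error in that lemma is at most
\eqref{incr} if $C_1$ is large, independently of $j$. This proves the claim.

For $|z|\le R/2$ and $j>k$,
\[
b_{j,k}e^{\lambda_k|z|}\le C_1\exp\Big(\tfrac32\ln\frac1{h_k}
+C_1\lambda_k\sum_{i>k}\delta_i-\frac{\lambda_kR}2\Big).
\]
By Lemma \ref{walls} the right side is at most $e^{-\lambda_kR/4}\le e^{-ck}$ for
large $k$. So there is $M=M(f,\Lambda,R)$ with $u\le M$ on
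$\Gamma_j\cap\{|z|<R/2\}$ for all $j\ge1$.

It remains to fill in the regions between the walls. Let $j\ge1$, $T=R/4$ and
\[
D_\tau=\{r_{j+1}<|x|<r_j,\ |z|<R/2-\tau\}.
\]
Since $(u-M)_+$ vanishes near both walls, cutting off in $x$ costs nothing in
\eqref{C}. As $r_{j+1}\ge r_j/2$, Lemma \ref{FKn} shows that $u-M$ satisfies
\eqref{hyp} with $\rho(m)=C\min\{r_j,(m/f(r_j/2))^{1/3}\}$. By \eqref{KS},
\[
\sum_{k\ge0}\rho(4^{-k})\le Cr_j\Big(1+F(r_j/2)+\ln\frac1{r_j}\Big)\to0
\quad\text{as }j\to\infty .
\]
So for $j\ge j_0(f,\Lambda,R)$, Lemma \ref{iter} applies with $m_0=1$ and gives
$u\le M+3$ on $D_T$. These sets cover $\{|x|<r_{j_0},\ |z|<R/4\}$ up to a null set.
\end{proof}

\section{The two dimensional case}

Here points are $(x,y)$, and constants depend only on $\Lambda$ unless we say
otherwise. Let $s(x)=\int_0^xf$, let $q$ be the inverse function, and put
$\omega=f\circ q$. Then $q(h)=\int_0^hd\sigma/\omega(\sigma)$ is concave for $h\ge0$.
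The \emph{square} $Q(p,h)$ of radius $h$ is the set of points whose coordinates
$(s,y)$ each differ from those of $p$ by less than $h$. Thus
$\cR_r=Q((0,y_0),s(r))$. We use the measure
\[
d\mu=f^2\,dx\,dy=\omega(s)\,ds\,dy .
\]
We have $|\nabla_Ag|=f|\nabla_{s,y}g|$. In the coordinates $(s,y)$ the form $\cE$
has a matrix between $\Lambda^{-1}\omega I$ and $\Lambda\omega I$. Define
\[
w(h)=\frac h{\omega(h)},\qquad
w^*(h)=\sup_{0<\sigma\le h}\frac{\sigma^2}{h\,\omega(\sigma)},\qquad
V(h)=\frac{h^3}{w^*(h)} .
\]
Since $\omega$ is nondecreasing on $(0,\infty)$,
$w^*(h)\le\frac2h\int_0^h\sigma\,d\sigma/\omega(\sigma)$. Summing a geometric series
under the integral gives
\begin{equation}\label{sumw}
\sum_{j\ge0}w^*(2^{-j}h)\le4q(h).
\end{equation}

\subsection{Local boundedness and the maximum principle}

\begin{lemma}\label{FK2}
If $g\in W_0(Q(p,h))$ and $E=\{g\ne0\}$, then
\[
\|g\|_{L^2(\mu)}\le Ch\min\big\{1,(\mu(E)/V(h))^{1/6}\big\}\|\nabla_Ag\|_2 .
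\]
\end{lemma}

\begin{proof}
Integrating horizontally away from the axis, and then vertically, we find
\[
fg^2\le2\int f|g|\,|g_x|\,dx,\qquad f^2g^2\le2\int f|g|\,|fg_y|\,dy .
\]
Hence $\iint f^3g^4\,dx\,dy\le4\|g\|_{L^2(\mu)}^2\|\nabla_Ag\|_2^2$. Let
$a=\iint_Ef\,dx\,dy$, the area of $E$ in the coordinates $(s,y)$. By
Cauchy--Schwarz, $\|g\|_{L^2(\mu)}^4\le a\iint f^3g^4\,dx\,dy$, so
$\|g\|^2_{L^2(\mu)}\le4a\|\nabla_Ag\|_2^2$. Clearly $a\le4h^2$. For $0<\theta\le1$,
splitting $E$ at $|s|=\theta h$ gives
\[
a\le4\theta h^2+\frac{\mu(E)}{\omega(\theta h)}
\le h^2\Big(4\theta+\frac{\mu(E)}{\theta^2V(h)}\Big).
\]
If $0<\mu(E)\le V(h)$, take $\theta^3=\mu(E)/V(h)$.
\end{proof}

\begin{lemma}\label{MV}
Let $g$ be a subsolution of $\cL g=0$ in $Q(p,h)$ with $\ell\,\mu\{g>\ell\}\le K$
for all $\ell>0$. Then $g\le CK/V(h)$ on $Q(p,h/2)$.
\end{lemma}

\begin{proof}
Let $M(a)=\sup_{Q(p,ah)}g_+$ and $0<a<b<1$. Use Lemma \ref{iter} with the measure
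$\mu$, $P=0$, $D_\tau=Q(p,bh-\tau)$, $T=(b-a)h$, $\rho(m)=Ch(m/V(h))^{1/6}$ and
$m_0=c(b-a)^6V(h)$. We obtain
\[
M(a)^2\le\frac C{(b-a)^6V(h)}\int_{Q(p,bh)}g_+^2\,d\mu<\infty .
\]
The integral is at most $2KM(b)$. So
$M(a)\le\frac12M(b)+C(b-a)^{-6}K/V(h)$. Iterate this along
$a_k=\frac34-\frac14\theta^k$, where $2^{-1/6}<\theta<1$.
\end{proof}

\begin{proposition}\label{pot}
Let $P=\|\phi\|_{X(\R^2)}<\infty$, and let $U$ be an open subset of a square of
radius $h$. The solution $v\in W_0(U)$ of $\cL v=-|\phi|$ satisfies
$0\le v\le CPq(h)$.
\end{proposition}

\begin{proof}
Fix $p\in U$ off the axis. Put $h_j=2^{1-j}h$ and $Q_j=Q(p,h_j)$, and let
$v_j\in W_0(Q_j)$ solve $\cL v_j=-|\phi|$. By comparison, $0\le v\le v_0$ and
$v_j\ge0$. Let $\eta$ be a cutoff equal to $1$ on $Q_j$ and to $0$ off $Q(p,2h_j)$,
with $|\nabla_{s,y}\eta|\le1/h_j$. Then
\[
\int_{Q_j}|\phi|\le P\iint|\nabla_A\eta|\,dx\,dy
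=P\iint|\nabla_{s,y}\eta|\,ds\,dy\le12Ph_j .
\]
Testing with $\min(v_j,\ell)$ gives $\|\nabla_A\min(v_j,\ell)\|_2^2\le C\ell Ph_j$.
By Lemma \ref{FK2},
\begin{equation}\label{weak}
\ell\,\mu\{v_j>\ell\}\le CPh_j^3,\qquad\ell>0 .
\end{equation}
The function $v_j-v_{j+1}\le v_j$ solves the homogeneous equation in $Q_{j+1}$. By
Lemma \ref{MV} it is at most $CPw^*(h_{j+1})$ on $Q_{j+2}$. Summing with
\eqref{sumw} gives $v\le v_J+C_2Pq(h)$ on $U\cap Q_{J+1}$, with $C_2=C_2(\Lambda)$.

By \eqref{weak}, the set $\{v>C_2Pq(h)+\ell\}$ therefore meets $Q_{J+1}$ in
$\mu$-measure $O(h_J^3)$. Since $\omega$ is bounded below near $p$, this set has
Lebesgue density zero at $p$ in the coordinates $(s,y)$. This holds for every
$p\in U$ off the axis, so the set is null for every $\ell>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}(1)]
Let $Q\Subset\Omega$ be a square, and let $\chi\in\Lip(\Omega)$ equal $1$ on $Q$. For
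$g\in\Lip(\R^2)$ we have $\int_\Omega|g|\le C_\Omega\int|g_x|$. Applying the
definition of admissibility to $\chi g$ then shows that
\begin{equation}\label{local}
\|\phi\one_Q\|_{X(\R^2)}\le C_{Q,\Omega}\|\phi\|_{X(\Omega)} .
\end{equation}
Let $v$ be given by Proposition \ref{pot} for $U=Q$ and $\phi\one_Q$. Then $u-v$ is
a subsolution of the homogeneous equation in $Q$. Lemma \ref{MV} with
$K=\int_Qu_+\,d\mu$, and a covering, give \eqref{LB}. For the maximum principle take
$U=\Omega$ and $\phi\one_\Omega$. If $(u-\ell)_+\in W_0(\Omega)$, comparison gives
$u\le\ell+v$.
\end{proof}

\subsection{Decay of the oscillation}

Fix a point $p$ on the axis and write $Q(h)=Q(p,h)$. Call $h$ \emph{good} if
$w^*(h)\le24w(h)$. We need the classical weak Harnack inequality
\cite[Theorem 8.18]{GiTr}, combined with a chain of balls. It says that if $g\ge0$
is a supersolution of a uniformly elliptic divergence form equation in a planar
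domain $D$, and $D_1,D_2\Subset D$ are open, then $\int_{D_1}g\le C\inf_{D_2}g$. Here
$C$ depends on the three sets and the ellipticity ratio.

\begin{proposition}\label{oscprop}
If $h$ is good and $u$ is a bounded solution of $\cL u=0$ in $Q(h)$, then
\[
\osc_{Q(h/4)}u\le\Big(1-c\,\frac{w(h)}{q(h)}\Big)\osc_{Q(h)}u .
\]
\end{proposition}

\begin{proof}
Move $p$ to the origin, and divide $x$ by $w(h)$, $y$ by $h$, and $f$ by $\omega(h)$.
This preserves $\Lambda$ and reduces us to
\[
h=1,\qquad\sigma^2/24\le\omega(\sigma)\le1\quad(0<\sigma\le1).
\]
The ratio $q(h)/w(h)$ becomes $N\equiv q(1)\ge1$. Let $\langle g\rangle_\pm$ be the
mean of $g$, with respect to $ds\,dy$, over
$T_\pm=\{\frac18<\pm s<\frac14,\ |y|<\frac14\}$.

\emph{Step 1.} Every supersolution $g\ge0$ of the homogeneous equation in $Q(1)$
satisfies
\begin{equation}\label{minH}
\inf_{Q(1/4)}g\ge c\,m,\qquad m\equiv\min\{\langle g\rangle_+,\langle g\rangle_-\}.
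\end{equation}
Indeed, let $0<\sigma<\frac18$. The weak Harnack inequality on each side of the axis
gives $g\ge c_\sigma m$ on $Q(\frac12)\cap\{|s|>\sigma\}$. So the subsolution
$c_\sigma m-g$ satisfies the hypothesis of Lemma \ref{MV} in $Q(\frac12)$ with
$K=2\sigma c_\sigma m$. Since $V(\frac12)\ge c$, it is at most
$C\sigma c_\sigma m$ on $Q(\frac14)$. Choose $\sigma$ with $C\sigma\le\frac12$.

\emph{Step 2.} If $0\le u\le1$ is a solution in $Q(1)$ and $\zeta=u(1-u)$, then
\begin{equation}\label{energy}
\iint_{Q(1/4)}|\nabla_Au|^2\,dx\,dy\le C(\langle\zeta\rangle_++\langle\zeta\rangle_-).
\end{equation}
To see this, define $\psi^\pm\in W_0(Q(1))$ by
$\cE(\psi^\pm,\varphi)=\langle\varphi\rangle_\pm$ for all $\varphi\in W_0(Q(1))$. These
are nonnegative supersolutions. Let $\varphi$ be a fixed bump function of $(s,y)$
supported in $T_\pm$. Since $\omega\le1$, Cauchy--Schwarz gives
\[
\langle\psi^\pm\rangle_\pm=\cE(\psi^\pm,\psi^\pm)
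\ge\langle\varphi\rangle_\pm^2/\cE(\varphi,\varphi)\ge c .
\]
By \eqref{minH}, $\psi\equiv\psi^++\psi^-\ge c$ on $Q(\frac14)$. Test the equation for
$u$ with $(1-2u)\min(\psi,k)$ and let $k\to\infty$, to get
\[
\cE(\zeta,\psi)=2\int\psi\,\cA\nabla u\cdot\nabla u .
\]
Next test the equation for $\psi$ with $\zeta\min(1,k\psi)$. Discard the nonnegative
term in which the gradient falls on $\min(1,k\psi)$, and let $k\to\infty$. This
gives $\cE(\psi,\zeta)\le\langle\zeta\rangle_++\langle\zeta\rangle_-$, and
\eqref{energy} follows.

\emph{Step 3.} Normalize so that $\inf_{Q(1)}u=0$ and $\sup_{Q(1)}u=1$, and write
$\osc_{Q(1/4)}u=1-\varepsilon$. We must show $\varepsilon\ge c/N$, and we may assume
that $\varepsilon$ is small. Both $u$ and $1-u$ have infimum at most $\varepsilon$ on
$Q(\frac14)$. By \eqref{minH}, each has mean at most $C\varepsilon<\frac14$ on one of
$T_\pm$, and these cannot be the same box. So
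$\langle\zeta\rangle_\pm\le C\varepsilon$ for both signs. Also $Q(\frac14)$ has
Lebesgue measure at most $N$. Integrating along horizontal lines and using
\eqref{energy},
\[
\tfrac12\le|\langle u\rangle_+-\langle u\rangle_-|
\le2\iint_{Q(1/4)}|u_x|\,dx\,dy\le C\sqrt{N\varepsilon}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}(2) and (3)]
First let $u$ be a bounded solution of $\cL u=0$ in $Q(h_0)$. Put $h_j=4^{-j}h_0$,
$q_j=q(h_j)$ and $w_j=w(h_j)$. Monotonicity of $\omega$ gives
$\frac34w_j\le q_j-q_{j+1}\le3w_{j+1}$, so
$\frac13q_j\le\sum_{i\ge j}w_i\le\frac43q_j$. By \eqref{sumw}, the scales that are
not good contribute at most $\frac16q_j$ to this sum. Hence
\[
\tfrac16q_j\le G_j\le\tfrac43q_j,\qquad
G_j\equiv\sum_{i\ge j,\ h_i\text{ good}}w_i .
\]
By concavity $q_{j+1}\ge q_j/4$, so $\theta_j\equiv G_{j+1}/G_j\in[\frac1{32},1]$. If
$h_j$ is good, then $w_j=(1-\theta_j)G_j$. The factor in Proposition \ref{oscprop} is
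then at most $1-\frac c6(1-\theta_j)\le\theta_j^{2\alpha}$, for some
$\alpha=\alpha(\Lambda)\in(0,\frac12)$. If $h_j$ is not good, then $\theta_j=1$.
Multiplying over $j$,
\[
\osc_{Q(h_j)}u\le(G_j/G_0)^{2\alpha}\osc_{Q(h_0)}u
\le C(q_j/q_0)^{2\alpha}\osc_{Q(h_0)}u .
\]
As $q_{j+1}\ge q_j/4$, this gives
$\osc_{\cR_r}u\le C(r/r')^{2\alpha}\osc_{\cR_{r'}}u$ for $r\le r'=q_0$.

Now let $\cL u=\phi$ and $P=\|\phi\one_{\cR_{r_0}}\|_{X(\R^2)}$, which is finite by
\eqref{local}. By part (1), $u$ is bounded on $\cR_{r_0}$. For $r'\le r_0$ let
$v\in W_0(\cR_{r'})$ solve $\cL v=\phi$. By comparison and Proposition \ref{pot},
$|v|\le CPr'$. Applying the homogeneous estimate to $u-v$ gives
\[
\osc_{\cR_r}u\le C(r/r')^{2\alpha}\osc_{\cR_{r'}}u+CPr',\qquad r\le r'\le r_0 .
\]
Fix $\theta\in(0,1)$ with $C\theta^{2\alpha}\le\theta^\alpha$ and iterate over the
radii $\theta^kr_0$. This proves \eqref{holder}.

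Finally, $|\int\phi g|\le\|\phi\|_{X(\Omega)}\|\nabla g\|_1$ for $g\in\Lip(\Omega)$. By
the Hahn--Banach theorem $\phi$ is the divergence of a bounded vector field. Off the
axis the equation is locally uniformly elliptic, so $u$ is locally H\"older
continuous there by the DeGiorgi--Nash theorem \cite[Theorem 8.24]{GiTr}. Thus the
essential oscillation of $u$ vanishes at every point of $\Omega$, which proves (2).
\end{proof}

\section{An unbounded weak solution}

We adapt the example in \cite{KRSS1}, which goes back to Morimoto \cite{Mor}. That
example assumes $\liminf rF(r)>0$, and here only the upper limit is positive.

\begin{proof}[Proof of Theorem \ref{all}(2)]
Choose $\delta>0$ and $r_k\in(0,1)$ with $r_k\to0$ and $F(r_k)\ge\delta/r_k$. Put
$M_k=\lfloor e^{\delta/r_k}\rfloor$. Let $\lambda_m$ be the least Dirichlet eigenvalue
of $-\partial_x^2+m^2f^2$ on $(-1,1)$, and let $v_m$ be the positive eigenfunction
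with $\|v_m\|_2=1$. It is even. On $(0,1)$ the function
$v_m''=(m^2f^2-\lambda_m)v_m$ can change sign only from negative to positive, while
$v_m'(0)=0$ and $v_m'(1)\le0$. So $v_m$ is largest at $0$, and $v_m(0)\ge2^{-1/2}$.
For $m\le M_k$ we have $mf\le1$ on $(-r_k,r_k)$, whence
$\lambda_m\le(\pi/(2r_k))^2+1\le4r_k^{-2}$.

The continuous functions
\[
u_k=\sum_{m=1}^{M_k}v_m(x_1)\cosh(\sqrt{\lambda_m}\,x_2)\cos(mx_n)
\]
solve $\dv A\nabla u=0$ in
$\Omega=(-1,1)\times(-\frac\delta8,\frac\delta8)^{n-2}\times(-\pi,\pi)$. The summands
are orthogonal in $W_A^{1,2}(\Omega)$. Therefore
\begin{equation}\label{ratio}
\|u_k\|_{W_A^{1,2}}\le Cr_k^{-1}e^{\delta/(4r_k)}M_k^{1/2}=o(M_k),\qquad
u_k(0)\ge2^{-1/2}M_k .
\end{equation}
Suppose that every element of the Hilbert space of weak solutions in $\Omega$ is
bounded near the origin. Then the closed, convex, symmetric sets
$\{u:|u|\le N\text{ a.e.\ on }|x|<1/N\}$, $N\in\mathbb N$, cover this space. By
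Baire's theorem one of them contains a ball about $0$. This contradicts
\eqref{ratio}.
\end{proof}

\section{A discontinuous weak solution}

We use the standard device of prescribing a function and its flux, and recovering
the matrix afterwards. The function will be a subsolution in $x>0$ that vanishes on
the plane $x=0$ away from the origin, yet stays close to $1$ along the $x$-axis.

\begin{proof}[Proof of Theorem \ref{disc}]
It suffices to treat $n=3$, since further variables can be added trivially. We use
the coordinates $(x,t,y)$ of Section \ref{sec3}, and again $s(x)=\int_0^xf$ and
$q=s^{-1}$. Fix $\kappa\ge2$ with $\gamma(\kappa-1)>1$, and for small $R$ put
\[
w(r)=r\Big(\ln\frac1r\Big)^{-\gamma},\qquad
a(r)=\int_r^R\frac{w(\tau)^{\kappa-1}}{\tau^\kappa}\,d\tau,\qquad0<r<R .
\]
By decreasing $R$ we can make the positive functions $a$, $w/r$ and $w'$ uniformly as
small as we wish. The hypothesis gives $(wf)'\ge f$, so
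\begin{equation}\label{cusp}
s\le wf\quad\text{on }(0,R).
\end{equation}
Let $\Omega=\{|x|<R,\ |t|<R,\ |y|<s(R)\}$ and $\Omega^+=\Omega\cap\{x>0\}$. On
$\Omega^+$ define the locally Lipschitz functions
\begin{gather*}
r=\max\{x,q(|y|)\},\qquad d=w(r)+r-x+|t|,\qquad\theta=|t|/d,\\
G=d^{\kappa-1}r^{-\kappa},\qquad Z=a(r)+(d/r)^\kappa .
\end{gather*}
On the open set $O=\{Z<1\}$ we have $d<r$, that is, $x>w(r)+|t|$.

\emph{Step 1: the flux.} We construct a vector field $J$ with $\dv J\le0$ in $O$ in
the sense of distributions, and with
\begin{equation}\label{angle}
|\nabla_AZ|+|(J_1,J_2,J_3/f)|\le CG,\qquad J\cdot\nabla Z\ge cG^2
\quad\text{a.e.\ in }O .
\end{equation}
Where $|y|>s(x)$ we have $r=q(|y|)>x$. There $Z_x=-\kappa G$, $Z_t=\kappa G\sgn t$, and
\[
f(x)|Z_y|=\frac{f(x)}{f(r)}\Big|a'(r)+\kappa G\Big(1+w'(r)-\frac dr\Big)\Big|\le CG,
\]
since $|a'(r)|\le G$. In this region put
\[
J=\big(-\partial_t(tG),\ \partial_x(tG),\ 0\big)
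=-G\Big(1+(\kappa-1)\theta,\ (\kappa-1)\frac td,\ 0\Big).
\]
Then $\dv J=0$ and $J\cdot\nabla Z=\kappa G^2$.

In the cusp $|y|<s(x)$ we have $r=x$ and $d=w(x)+|t|$. There
\[
Z_x=-G\Big((1-\theta)^{\kappa-1}+\frac{\kappa d}x-\kappa w'\Big),\qquad
Z_t=\kappa G\sgn t,\qquad Z_y=0 .
\]
In this region put
\[
J=G\Big(-2\kappa,\ \frac td,\
-\frac{yf(x)}{s(x)}\big(2\kappa-1-(\kappa-1)\theta\big)\Big).
\]
For small $R$,
\[
J\cdot\nabla Z\ge G^2\big(2\kappa(1-\theta)^{\kappa-1}+\kappa\theta-2\kappa^2w'\big)
\ge cG^2,
\]
which completes \eqref{angle}. Next, $G_x\ge-\kappa G/x$ and
$\partial_t(Gt/d)=(1+(\kappa-2)\theta)G/d$. Together with \eqref{cusp} these give
\[
\dv J\le G\Big(\frac{2\kappa^2}x+\frac{\kappa-1}w-\frac\kappa w\Big)\le0
\]
in the cusp, once $w/x\le1/(2\kappa^2)$. On the interfaces $y=\pm s(x)$, the scalar
product of $J$ with the normal $(\mp f,0,1)$ equals $\pm fG(1+(\kappa-1)\theta)$ from
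both sides. So $\dv J$ has no singular part.

\emph{Step 2: the matrix.} On $O$ put $\xi=\nabla_AZ$, $\zeta=(J_1,J_2,J_3/f)$ and
\[
M=I-\frac{\xi\otimes\xi}{|\xi|^2}+\frac{\zeta\otimes\zeta}{\xi\cdot\zeta},\qquad
\cA=A^{1/2}MA^{1/2}.
\]
The matrix $M$ is symmetric and positive definite, and $M\xi=\zeta$. It depends
continuously on $(\xi/G,\zeta/G)$, which by \eqref{angle} stays in a compact subset of
$\{\xi\cdot\zeta>0\}$. So $\cA$ satisfies \eqref{struc}, and $\cA\nabla Z=J$. Put
$\cA=A$ on $\Omega^+\setminus O$, and extend $\cA$ to $\Omega$ so that $\cE$ is
invariant under $x\mapsto-x$.

\emph{Step 3: the solution.} Let $Y=(1-Z)_+$ on $\Omega^+$, extended to be odd in $x$.
On $O$ we have $x,|t|,|y|\le r$ and $x>w(r)$. Hence $Y$ is locally Lipschitz in
$\Omega\setminus\{0\}$, and $|\nabla_AY|\le C/|(x,t,y)|$ because $G\le1/r$ on $O$.
Since $|Y|\le1$, it follows that $Y\in W_A^{1,2}(\Omega)$.

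By Steps 1 and 2, $\cE(Y,\varphi)\le0$ for $0\le\varphi\in\Lip(O)$. Given
$0\le\varphi\in\Lip(\Omega^+)$, apply this to $\varphi\min\{1,(kY-1)_+\}$. Discard the
nonnegative term in which the gradient falls on the second factor, and let
$k\to\infty$. We find that $Y$ is a subsolution in all of $\Omega^+$.

Let $u$ solve $\dv\cA\nabla u=0$ in $\Omega$ with $u-Y\in W_0(\Omega)$. By comparison
$|u|\le1$, and by uniqueness $u$ is odd in $x$. Thus $u-Y$ is a limit of odd functions
in $\Lip(\Omega)$. These vanish on $x=0$, so $u-Y\in W_0(\Omega^+)$. Comparison now
gives $u\ge Y$ on $\Omega^+$.

For small $R$ we have $Y(x,0,0)=1-a(x)-(w(x)/x)^\kappa\ge\frac34$ for $0<x<R$. Since
$Y$ is continuous in $\Omega^+$, every neighbourhood of the origin contains an open set
on which $u\ge\frac12$. By oddness it also contains one on which $u\le-\frac12$.
\end{proof}

\end{document}
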